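\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Long range potentials of variable sign]{Strichartz estimates for Schr\"odinger equations with long range potentials of variable sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove all the non-endpoint Strichartz estimates, globally in time and on the absolutely continuous subspace, for the potentials $|x|^{-\alpha}a(x/|x|)$ with $0<\alpha<2$, $d\ge3$ and $a$ in an open and dense set of profiles. The profile may be large and may change sign. For strictly positive profiles, $C^{1,1}$ regularity is enough and $C^{1,\beta}$ with $\beta<1$ is not. The proofs combine estimates for the resolvent, an inverse Strichartz theorem and a study of the outgoing classical orbits.
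\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge3$, $0<\alpha<2$, and let $a$ be a bounded real function on $S^{d-1}$. This paper is about the decay of the solutions of
\begin{equation}\label{ivp}
i\partial_tu=Hu,\qquad H=-\Delta+V,\qquad V(x)=|x|^{-\alpha}a\Big(\frac{x}{|x|}\Big).
\end{equation}
The operator $H$ is defined as a form sum. Its negative spectrum is discrete, and we shall see that $P=1_{[0,\infty)}(H)$ is the projection on its absolutely continuous subspace. A pair $(q,p)$ will be called admissible if $2/q+d/p=d/2$ and $2<q\le\infty$.

Our main result makes no assumption on the sign or the size of $a$.

\begin{theorem}\label{T1}
Let $a\in C^{1,1}(S^{d-1})$ satisfy the following conditions:
\begin{itemize}
\item[i)] Zero is not a critical value of $a$.
\item[ii)] Near each critical point $\omega_0$ with $a(\omega_0)<0$, the function $a$ is $C^2$ and, for some $\theta\in[\frac12,1)$,
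\begin{equation}\label{loj}
|a(\omega)-a(\omega_0)|^\theta\le C|\nabla a(\omega)|.
\end{equation}
\end{itemize}
Then, for all admissible pairs $(q,p)$ and $(\tilde q,\tilde p)$,
\begin{equation}\label{str}
\|e^{-itH}Pf\|_{L^q(\R;L^p(\R^d))}\le C\|f\|_2,
\end{equation}
\begin{equation}\label{ret}
\Big\|\int_0^te^{-i(t-s)H}PF(s)\,ds\Big\|_{L^q(\R;L^p(\R^d))}\le C\|F\|_{L^{\tilde q'}(\R;L^{\tilde p'}(\R^d))}.
\end{equation}
\end{theorem}

Condition ii) holds for every Morse function and, by \L ojasiewicz's inequality, for every real analytic function. The theorem thus covers an open and dense subset of $C^2(S^{d-1})$. Some examples are:
\begin{itemize}
\item[i)] Every strictly positive $a\in C^{1,1}$. In this case $P$ is the identity.
\item[ii)] The potentials $(b+x_d/|x|)|x|^{-\alpha}$ with $b\ne\pm1$. For $|b|<1$ they are repulsive in one cone and attractive in its complement.
\item[iii)] More generally, $(b+a_0(x/|x|))|x|^{-\alpha}$ with $a_0$ analytic or Morse, for all but finitely many $b\in\R$.
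\end{itemize}

For potentials that decay at least like $|x|^{-2}$, Strichartz estimates can be deduced from the free ones by Kato's smoothing theory, see \cite{RoS} and \cite{BPST}. This is not possible for $\alpha<2$. Barcel\'o, Ruiz, Vega and Vilela \cite{BRVV} proved global local smoothing estimates for \eqref{ivp} when $a\ge0$, with no regularity of $a$, and asked whether Strichartz estimates hold when $a\ge c_0>0$. Goldberg, Vega and Visciglia \cite{GVV} had shown that they fail if $\min a=0$ and the minimum is nondegenerate.

The closest positive result is due to Mizutani \cite{Mi}, see also Taira \cite{Tai}. It gives all the Strichartz estimates, including the endpoint, for smooth potentials of symbol type which are bounded below by $c\langle x\rangle^{-\alpha}$ and repulsive at infinity, and for $Z|x|^{-\alpha}$ with $Z>0$. For attractive potentials, low energy resolvent estimates are proved in \cite{FS}, \cite{Ri} and \cite{IT}, and the one dimensional problem is treated in \cite{HT}. We know of no earlier global Strichartz estimate for a long range potential that takes both signs at infinity. Notice that \eqref{str} does not come from the free pointwise decay, which already fails for $-Z/|x|$ in $\R^3$, see \cite{GJZ}.

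Our second result shows that the regularity in Theorem \ref{T1} cannot be lowered in the H\"older scale, and that condition i) cannot be dropped.

\begin{theorem}\label{T2}
In each of the following cases, \eqref{str} is false for every admissible pair with $q<\infty$:
\begin{itemize}
\item[i)] For a suitable strictly positive $a\in C^{1,\beta}(S^{d-1})$, where $\beta\in(0,1)$ is arbitrary.
\item[ii)] For every bounded $a$ which is $C^2$ near a point where it vanishes and has a nondegenerate local minimum.
\end{itemize}
\end{theorem}

Part ii) is a local version of the theorem of \cite{GVV}, and both parts use the mechanism found there. Together, the two theorems answer the question of \cite{BRVV} for $q>2$: the estimates hold if $a\in C^{1,1}$, and in general they fail below that regularity. We do not decide the endpoint $q=2$ of Theorem \ref{T1}, the case of a saddle or a maximum of $a$ at level zero, or whether \eqref{loj} is needed.

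Let us describe the proof of Theorem \ref{T1}. At a fixed dyadic energy, local smoothing gives \eqref{str} on each dyadic shell $|x|\sim R$, as in \cite{ST} and \cite{Ta}. The difficulty is to sum over the shells. When $a>0$, a wave of small energy only visits the region where it is almost free, and a long time parametrix is available \cite{Mi}. When $a$ takes negative values, the wave crosses an unbounded number of shells in which the potential dominates its energy. There the orbits approach the critical directions of $a$, as they do for potentials of degree zero (see \cite{He}, \cite{HS} and \cite{PV}). They may oscillate around these directions and have conjugate points at all scales.

We therefore construct no parametrix. By the inverse Strichartz theorem of Jao \cite{J}, a solution that is large in a shell contains a wave packet there. We show that packets in distant shells are almost orthogonal, because the flow near a critical direction always expands at least one direction. It follows that at most $C\gamma^{-2}\log(1/\gamma)$ shells carry a norm larger than $\gamma$, and this is enough for $q>2$.

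The smoothing estimates are obtained in section 2. Section 3 contains the phase space tools and the classical mechanics. Theorem \ref{T1} is proved in section 4 and Theorem \ref{T2} in section 5. Appendix 1 lists some identities, and Appendix 2 contains a lemma on ordinary differential equations.

\medskip
\noindent{\bf Notation.}
We write $x=r\omega$ with $r=|x|$. The radial and tangential parts of $\xi$ are $\xi_r$ and $\xi_\perp$, and $\nabla_\perp$ is the tangential gradient. The symbol of $H$ is $E(x,\xi)=|\xi|^2+V(x)$, and its Hamilton flow is $\dot x=2\xi$, $\dot\xi=-\nabla V$. Given $\lambda>0$ we put $J=[\lambda^2/2,2\lambda^2]$ and
$$
\Lambda(r)=(\lambda^2+r^{-\alpha})^{1/2},\quad T(r)=\frac r\Lambda,\quad h(r)=\frac1{r\Lambda},\quad \delta(r)=\frac{\Lambda^2h^{1/2}}{\lambda^2}=\frac{\Lambda}{\lambda^2T^{1/2}}.
$$
For a wave with energy in $J$, $\Lambda$ is the size of the momentum at distance $r$ and $T$ is the time needed to cross the shell. A packet of width $T^{1/2}$ has an energy spread $\lambda^2\delta$. We have $h^{1/2}\le\delta$. When $r$ is doubled, $T$ is multiplied by a factor in $[2,4]$, $h$ by a factor in $[\frac12,2^{\alpha/2-1}]$, and $\delta$ by a factor in $[\frac14,2^{-1/2}]$.

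We denote by $\|\cdot\|_R$ the norm of $L^2(\R_t\times\{R/16\le r\le16R\})$. Constants never depend on $\lambda$ or on the shell, and $c>0$ may change from line to line.

\section{Local smoothing for potentials of either sign}

\subsection{Estimates for the resolvent}
Let $A=\frac1{2i}(x\cdot\nabla+\nabla\cdot x)$ and $R_H(z)=(H-z)^{-1}$. The following proposition is Mourre's argument \cite{Mo} in the form used at zero energy in \cite{Ri}. Homogeneity makes it very short.

\begin{proposition}\label{P1}
Let $a$ be bounded, $\Re z\ge0$, $\Im z>0$ and $S=-\Delta+|z|$. For $g\in C_c^\infty(\R^d)$,
\begin{equation}\label{mourre}
|\langle R_H(z)g,g\rangle|\lesssim\|S^{-1/2}g\|\big(\|S^{-1/2}g\|+\|S^{-1/2}Ag\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider $H(w)=-e^{-2w}\Delta+e^{-\alpha w}V$ as an operator from $H^1$ to $H^{-1}$. For $0<s\le\frac12$,
$$
-\Im\, e^{i\alpha s}\langle(H(is)-z)v,v\rangle=\sin((2-\alpha)s)\|\nabla v\|^2+\Im(e^{i\alpha s}z)\|v\|^2\gtrsim s\|S^{1/2}v\|^2.
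$$
Hence $G_s=(H(is)-z)^{-1}$ exists, and it tends to $R_H(z)$ as $s\to0$. If $F(s)=\langle G_sg,g\rangle$, the same inequality gives
$$
\|S^{1/2}G_sg\|^2+\|S^{1/2}G_s^*g\|^2\lesssim s^{-1}|F(s)|,\qquad |F(s)|\lesssim s^{-1}\|S^{-1/2}g\|^2.
$$
The family $H(w)$ is holomorphic, and $H(w+t)=e^{itA}H(w)e^{-itA}$ for real $t$. Therefore
$$
|F'(s)|=|\langle G_sg,Ag\rangle-\langle G_sAg,g\rangle|\lesssim s^{-1/2}|F(s)|^{1/2}\|S^{-1/2}Ag\|.
$$
Integrating, $|F(0)|^{1/2}\lesssim s^{-1/2}\|S^{-1/2}g\|+s^{1/2}\|S^{-1/2}Ag\|$. We conclude by optimizing in $s$.
\end{proof}

If $g$ is supported in $B(0,R)$, Hardy's inequality bounds the right hand side of \eqref{mourre} by $CR^2\|g\|^2$. In particular $H$ has neither eigenvalues nor singular continuous spectrum in $[0,\infty)$.

From now on $u=e^{-itH}f$, with $f=1_J(H)f$ and $\|f\|_2\le1$. By Kato's theorem (see \cite[Section XIII.7]{RS}), a bounded operator $B$ satisfies
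$$
\int_\R\|Bu\|^2dt\lesssim\sup\{|\langle R_H(z)B^*g,B^*g\rangle|:\ \|g\|=1,\ \Re z\in J,\ \Im z>0\}.
$$
Let $S_\lambda=-\Delta+\lambda^2$ and $\chi_R=\chi(\cdot/R)$ with $\chi\in C_c^\infty(\R^d)$. We obtain
\begin{equation}\label{kato}
\|u\|_{L^2(\R\times B(0,R))}\lesssim R,\qquad \int_\R\|S_\lambda^{1/2}1_{\{|D|\le N\}}\chi_Ru\|^2dt\lesssim1+NR.
\end{equation}
For the second estimate we have used that, again by Hardy's inequality, multiplication by $\chi_R$ or by $\chi_Rx_k/R$ is uniformly bounded for the norm $\|S_\lambda^{-1/2}\cdot\|$.

\subsection{Estimates on dyadic shells}
By Plancherel's theorem in time, $\|Hu(\cdot,x)\|_{L^2_t}\le2\lambda^2\|u(\cdot,x)\|_{L^2_t}$ for almost every $x$. If $h(R)\lesssim1$, interior elliptic estimates give
\begin{equation}\label{ell}
\Lambda^{-1}\|\nabla u\|_R+\Lambda^{-2}\|\nabla^2u\|_R\lesssim\|u\|_{R/2}+\|u\|_{2R}.
\end{equation}

\begin{proposition}\label{P2}
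Let $a\in C^{1,1}$ satisfy condition i) of Theorem \ref{T1}, and let $R$ run over a dyadic sequence with $h(R)\lesssim1$. Then
\begin{gather}
\|u\|_R^2+\Lambda^{-2}\|\nabla u\|_R^2\lesssim T(R),\label{sm1}\\
\sum_RT^{-1}\Lambda^{-2}\|\nabla_\perp u\|_R^2\lesssim1.\label{sm2}
\end{gather}
If $\mathcal K\subset S^{d-1}$ is compact and contains no critical point of $a$, then also
\begin{equation}\label{sm3}
\sum_{\lambda^2R^\alpha\le1}T^{-1}\|1_{\mathcal K}(\omega)u\|_R^2\lesssim1.
\end{equation}
\end{proposition}

\begin{proof}
\underline{Proof of \eqref{sm1}}.
Let $m(R)=\|u\|_R^2/T(R)$. By \eqref{kato}, $m(R)\lesssim1/h(R)$ for all $R>0$. Suppose that $h(R)\le1$. Condition i) says that $\nabla V$ does not vanish. So there is a smooth vector field $Y_0$, homogeneous of degree zero, with $-Y_0\cdot\nabla V\gtrsim r^{-1-\alpha}$. We use $Y_0$, cut off to the shell, in \eqref{id2}. With the first estimate in \eqref{kato} we get
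$$
R^{-\alpha}\|u\|_R^2\lesssim1+\|\nabla(\chi_Ru)\|^2_{L^2_{t,x}},
$$
where $\chi_R$ is a cutoff to a slightly larger shell. Thus $\Lambda^2\|u\|_R^2\lesssim1+\|S_\lambda^{1/2}\chi_Ru\|^2_{L^2_{t,x}}$.

We estimate the frequencies below $K\Lambda$ by \eqref{kato}, and those above by \eqref{ell}. The result is
$$
m(R)\le CK+CK^{-2}\max_{|i|\le4}m(2^iR),\qquad K\ge1.
$$
This is also true when $h(R)\ge1$. Since $m$ grows at most linearly, we may fix a large $K$ and iterate to find $m\lesssim1$. The gradient is controlled by \eqref{ell}.

\underline{Proof of \eqref{sm2}}.
Let $\kappa(r)$ be a smooth cutoff which equals $1$ on finitely many consecutive shells and decreases to zero on one more dyadic interval at each end. Let $s=r^{-\alpha}/\Lambda^2\in(0,1)$. We take $Y=\kappa\omega/\Lambda$ in \eqref{id2} and subtract \eqref{id1} with $\varphi=\alpha\kappa s/(r\Lambda)$. By \eqref{sm1}, the terms with derivatives of $\kappa$ are $O(1)$, and those with $\Delta\operatorname{div}Y$ and $\Delta\varphi$ are $O(\sum h(R)^2)=O(1)$. What remains is
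$$
\iint\frac\kappa{r\Lambda}\Big((2-\alpha s)|\nabla_\perp u|^2+\alpha(1-s)V|u|^2+\alpha s\,\Re(\bar uHu)\Big)\,dx\,dt=O(1).
$$
Both $(1-s)|V|$ and $s\lambda^2$ are $O(s(1-s)\Lambda^2)$. So a shell contributes $O(s(1-s))$ to the last two terms. These numbers have a bounded sum over dyadic $R$, and \eqref{sm2} follows.

\underline{Proof of \eqref{sm3}}.
Near a noncritical point choose a smooth tangent field $X_0(\omega)$ with $-X_0\cdot\nabla a\ge1$ on the support of a cutoff $\chi(\omega)$. Let $\kappa$ be adapted as above to the shells with $\lambda^2R^\alpha\le1$, and put
$$
Y=\kappa r^{\alpha/2}\chi^2X_0,\qquad Z=\iint\kappa\chi^2r^{-1-\alpha/2}|u|^2 .
$$
Since $Y$ is tangential, up to terms with $\kappa'$ we have
$$
\Big|\sum\partial_jY_k\,\partial_j\bar u\,\partial_ku\Big|\lesssim\kappa r^{\alpha/2-1}\big(|\nabla_\perp u|^2+\chi|\nabla u||\nabla_\perp u|\big).
$$
By \eqref{id1}, $\iint\kappa\chi^2r^{\alpha/2-1}|\nabla u|^2\lesssim Z+1$. Then \eqref{id2} and \eqref{sm2} give $Z\lesssim1+(Z+1)^{1/2}$. As $r^{1+\alpha/2}\sim T$ on these shells, a finite covering of $\mathcal K$ proves \eqref{sm3}.
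\end{proof}

\section{Wave packets and outgoing orbits}

\subsection{A phase space transform}
The lemmas in this subsection are variants of the phase space estimates in \cite{KoT} and \cite{Ta}. Fix a real $\varphi\in C_c^\infty(B(0,1))$ with $\|\varphi\|_2=1$, and let
$$
\B v(x,\xi)=(2\pi)^{-d/2}\int e^{-i\xi\cdot y}\varphi(y)v(x+y)\,dy.
$$
Then $\B^*\B=I$. By a \emph{general transform} we mean the same expression with $\varphi$ replaced by a family of windows $\varphi_x$ which have uniformly bounded supports and Lipschitz norms. For $K\subset\R^{2d}$, let $K^\rho$ be its $\rho$-neighbourhood.

\begin{lemma}\label{L1}
General transforms $\B_1,\B_2$ are bounded in $L^2$. If $0\le g\le1$ has Lipschitz constant $\lesssim1/\rho$ and $\rho\ge1$, then $\|[g,\B_1\B_2^*]\|\lesssim\rho^{-c}$. In particular $\|1_K\B_1\B_2^*1_L\|\lesssim\rho^{-c}$ if $\dist(K,L)\ge\rho$.
\end{lemma}

\begin{proof}
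Plancherel's theorem in $\xi$ gives $\|\B_1\|\lesssim\sup_x\|\varphi_x\|_\infty$. So mollifying the windows at scale $\ell\le1$ changes the transforms by $O(\ell)$. After this change the kernel of $\B_1\B_2^*$ is supported in $|x-x'|\lesssim1$ and is $O(\langle\ell(\xi-\xi')\rangle^{-d-2})$. By Schur's test the commutator is $O(\ell+\ell^{-d-1}\rho^{-1})$. Take $\ell=\rho^{-1/(d+2)}$.
\end{proof}

\begin{lemma}\label{L2}
Let $\|\nabla^2\tilde V\|_\infty\lesssim1$, let $\Phi_t$ be the flow of $|\xi|^2+\tilde V$, and let $|t|\le1\le\rho$. Let $\B,\B'$ be defined by dilates of $\varphi$ by factors comparable to $1$. Suppose that $V=\tilde V$ on the support of the window centred at any point reached, up to time $t$, by an orbit issuing from $K^\rho$. If $F$ is supported in $K$, then
$$
\|e^{-it(-\Delta+V)}\B^*F-\B'^*F'\|\lesssim\rho^{-c}\|F\|,
$$
where $\|F'\|\le\|F\|$ and $F'$ is supported in $L=(\Phi_tK^\rho)^\rho$.
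\end{lemma}

\begin{proof}
We take $F'=1_L\B'e^{-it(-\Delta+V)}\B^*F$. By duality it is enough to show that $\|1_K\B v(0)\|\lesssim\rho^{-c}$ for every solution $v$ with $v(t)=\B'^*F''$, where $\|F''\|\le1$ and $F''$ vanishes on $L$.

Let $g_0=(1-\dist(\cdot,K)/\rho)_+$ and $g_s=g_0\circ\Phi_{-s}$. These functions have Lipschitz constant $\lesssim1/\rho$. By \eqref{id5}, applied to $\tilde V$,
$$
(i\partial_s-\cL)(g_s\B v)=g_s\cR v,
$$
where $\cL$ generates a unitary group and $\cR$ is a general transform. Writing $\cR=\cR\B^*\B$, Lemma \ref{L1} gives $\|g_s\cR v\|\lesssim\|g_s\B v\|+\rho^{-c}$. It also gives $\|g_t\B v(t)\|\lesssim\rho^{-c}$. Gronwall's inequality ends the proof.
\end{proof}

The transform \emph{at scale $T$} is defined by the window $T^{-d/4}\varphi(T^{-1/2}y)$. It is used with the distance
$$
d_T((x,\xi),(x',\xi'))=\big(T^{-1}|x-x'|^2+T|\xi-\xi'|^2\big)^{1/2}.
$$
By scaling, Lemma \ref{L2} holds at this scale if $|t|\le T$ and $|\nabla^2\tilde V|\lesssim T^{-2}$. Notice that $|\nabla^2V|\lesssim T(r)^{-2}$.

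Let $h_0$ be a small constant to be fixed later, and define $R_0$ by $h(R_0)=h_0$. For $j\ge0$ put $R_j=2^jR_0$. Let $\Lambda_j,T_j,h_j,\delta_j$ be the values of $\Lambda,T,h,\delta$ at $R_j$, and let $\B_j$ be the transform at scale $T_j$. In the \emph{units of the shell $j$} we measure time by $T_j$ and length by $T_j^{1/2}$. In these units
$$
R_j=\Lambda_j=\lambda^2\delta_j=h_j^{-1/2},\qquad\text{and}\qquad|\nabla V|\lesssim h_j^{-1/2},\quad|\nabla^2V|\lesssim1\quad\text{for }r\sim R_j.
$$

\begin{lemma}\label{L3}
Let $K\subset\{R_j/8\le r\le8R_j,\ |\xi|\lesssim\Lambda_j\}$ and $I\subset\R$. Suppose that one of the sets $E(K)$ and $I$ lies in an interval $[\mu-l,\mu+l]$, and that the other is at distance at least $L$ from this interval. Then $\|1_K\B_j1_I(H)\|\lesssim\lambda^2\delta_j/L$.
\end{lemma}

\begin{proof}
By \eqref{id4}, the operator $Z=1_K\B_j1_I(H)$ satisfies $\|(E-\mu)Z-Z(H-\mu)\|\lesssim\lambda^2\delta_j$. Inverting the larger of the two factors gives $(l+L)\|Z\|\le l\|Z\|+C\lambda^2\delta_j$.
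\end{proof}

\subsection{Outgoing orbits}
Here and in section 4, $a$ satisfies the assumptions of Theorem \ref{T1}. Given a small $\eta_0>0$, we call the shell $j$ \emph{inner} if $\lambda^2R_j^\alpha\le\eta_0$ and \emph{outer} if $\lambda^2R_j^\alpha\ge1/\eta_0$. The number of the remaining shells is bounded. A \emph{channel} is a family of sets $\Omega_j$ of one of the following two kinds.
\begin{itemize}
\item Let $\omega_0$ be a critical point with $a(\omega_0)=-b_0^2<0$ and $b_0>0$, and let $\eta>0$ be small. For the inner shells,
$$
\Omega_j=\{R_j/8\le r\le8R_j,\ |\omega-\omega_0|+|r^{\alpha/2}\xi-b_0\omega_0|\le\eta\}.
$$
\item For the outer shells,
$$
\Omega_j=\{R_j/8\le r\le8R_j,\ |\xi|\le4\lambda,\ \xi_r\ge\lambda/8\}.
$$
\end{itemize}

Repeated use of Lemma \ref{L2} produces orbits with jumps. Let $0<t_0\le t_*$ and $\rho\ge1$. Let $n\ge1$ be the least integer with $2^nt_0\ge t_*$, and put
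$$
t_m=2^mt_0\quad(m<n),\qquad t_n=t_*,\qquad\rho_m=\rho\,2^{\min(m,n-m)/10}.
$$
A \emph{pseudo-orbit} on $[t_0,t_*]$ is a curve that follows the Hamilton flow, except that at each time $t_m$, $0\le m\le n$, it may jump a $d_{t_m}$-distance of at most $3\rho_m$.

\begin{proposition}\label{P3}
For each $\omega_0$ as above there is $\eta>0$ such that the following holds for its channel when $\eta_0\le\eta$. It also holds for the outer channel when $\eta_0$ is small.

Let $\rho$ be large and let $k$ be a shell of the channel with $\delta_k\le\rho^{-2}$. Suppose that, for some $x_k\in\R^d$, the set
$$
K=\Omega_k\cap\{|x-x_k|\le2\rho T_k^{1/2}\}\cap\{\lambda^2/4\le E\le4\lambda^2\}
$$
is not empty. There is $t_0\sim T_k$ such that, for every $t_*\ge t_0$, the pseudo-orbits on $[t_0,t_*]$ which start in $K$ have the following properties.
\begin{itemize}
\item[i)] $T(r(t))\sim t$.
\item[ii)] Let $j$ be a shell of the channel with $j-k$ large, and let $x_j\in\R^d$. Let $\Sigma$ be the set of $\xi$ such that one of these pseudo-orbits ends within $d_{T_j}$-distance $2\rho$ of both $(x_j,\xi)$ and $\Omega_j$. Then every line parallel to a fixed unit vector $\mathbf n$ meets $\Sigma$ in a set of diameter $\lesssim\rho T_j^{-1/2}$.
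\end{itemize}
\end{proposition}

\begin{proof}
We take $t_0=|x_k|^{1+\alpha/2}/((2+\alpha)b_0)$ for an inner channel, and $t_0=|x_k|/\lambda$ for the outer one.

\underline{Proof of i)}.
Along the flow, the function $\beta=\xi_r/\Lambda(r)$ satisfies
$$
\dot\beta=\frac1{r\Lambda}\big((2-\alpha)|\xi_\perp|^2+\alpha(E-\lambda^2\beta^2)\big).
$$
On $K$ we have $\beta\ge c_0$, with $0<c_0\le\frac13$ independent of $\eta$ and $\eta_0$. Suppose that, up to some time,
\begin{equation}\label{boot}
\lambda^2/5\le E\le5\lambda^2,\qquad\beta\ge c_0/2.
\end{equation}
Then $|\xi|\lesssim\Lambda$, the function $\min(\beta,\frac13)$ does not decrease between the jumps, and $\frac d{dt}T(r)\sim1$. As long as $T(r)\sim t$ we have $\delta(r(t_m))\lesssim2^{-m/2}\delta_k$. The jumps $[x]$, $[\xi]$ and $[E]$ at $t_m$ therefore satisfy
\begin{equation}\label{jump}
\frac{|[x]|}r+\frac{|[\xi]|}\Lambda+\frac{|[E]|}{\lambda^2}\lesssim\rho_m\,\delta(r)\lesssim\rho^{-1}2^{-m/4}.
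\end{equation}
For large $\rho$ the sum of these quantities is small. By induction on $m$, \eqref{boot} and $T(r)\sim t$ hold on the whole interval, with constants independent of $\eta$ and $\eta_0$.

\underline{Proof of ii)}.
We may assume that $\Sigma$ is not empty, so that $t_*\sim T_j$. Let $y=x-\tilde x$ be the difference of the positions of two pseudo-orbits that appear in the definition of $\Sigma$. Between the jumps, $\ddot y=-2(\nabla V(x)-\nabla V(\tilde x))$. We claim that
\begin{equation}\label{lin}
|t^2\ddot y-M_0y|\le o(1)|y|.
\end{equation}
Here $M_0$ is a constant symmetric matrix with a nonnegative eigenvalue, and $o(1)$ tends to zero with $\eta$, or with $\eta_0$ for the outer channel.

For the outer channel, i) gives $r\gtrsim\lambda t$ and $r\gtrsim R_k$. Hence $|\ddot y|\lesssim\eta_0t^{-2}|y|$, and $M_0=0$.

For an inner channel we first show that the pseudo-orbits stay close to the ray through $\omega_0$. We may assume $\rho\ge1/\eta$. Put
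$$
b=r^{\alpha/2}\xi_r,\qquad v=r^{\alpha/2}\xi_\perp,\qquad\varepsilon=r^\alpha E=b^2+|v|^2+a(\omega).
$$
We use the time $\sigma\in[0,\sigma_*]$ defined by $d\sigma=2r^{-1-\alpha/2}dt\sim dt/t$. The equations become
\begin{gather*}
\omega'=v,\qquad(\log r)'=b,\qquad b'=\big(1-\tfrac\alpha2\big)|v|^2+\tfrac\alpha2\varepsilon,\\
v'=-\big(1-\tfrac\alpha2\big)bv-\tfrac12\nabla a-|v|^2\omega.
\end{gather*}
Since $b\gtrsim1$ and the last shell is inner, $0<\varepsilon\lesssim\eta e^{-c(\sigma_*-\sigma)}$. By \eqref{jump}, the jumps of $(\omega,b,v)$ after time $\sigma$ add up to $O(\eta e^{-c\sigma})$. The function $b$ increases between the jumps and equals $b_0+O(\eta)$ at both ends. Hence $b=b_0+O(\eta)$ throughout.

To control $\omega$ we use \L ojasiewicz's argument, as in \cite{HJ}. Let $N=|v|+|\nabla a(\omega)|$. For a small fixed $\kappa>0$, consider $b-b_0-\kappa v\cdot\nabla a$, and add to it the sum of its later jumps. The resulting function $L$ is continuous, it is $O(\eta)$ at both ends, and $L'\gtrsim N^2$ almost everywhere. In particular $|L|\lesssim\eta$.

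Now $b^2-b_0^2=\varepsilon-|v|^2-(a(\omega)-a(\omega_0))$. So, as long as $\omega$ stays in the neighbourhood where \eqref{loj} holds,
$$
|L|\lesssim N^{1/\theta}+\varpi,\qquad\varpi=\eta\big(e^{-c\sigma}+e^{-c(\sigma_*-\sigma)}\big).
$$
Thus at almost every time either $N\le\varpi^\theta$ or $N\lesssim|L|^{-\theta}L'$. Integrating, $\int N\,d\sigma\lesssim\eta^{1-\theta}$. For small $\eta$, therefore, $\omega$ never leaves that neighbourhood, and $|\omega-\omega_0|\lesssim\eta^{1-\theta}$.

Finally, $\frac d{dt}r^{1+\alpha/2}=(2+\alpha)b$. By the choice of $t_0$,
$$
|x(t)-r_*(t)\omega_0|\lesssim\eta^{1-\theta}r_*(t),\qquad r_*(t)=((2+\alpha)b_0t)^{2/(2+\alpha)}.
$$
Since $a$ is $C^2$ near $\omega_0$, this proves \eqref{lin} with $M_0=-2t^2\nabla^2V(r_*(t)\omega_0)$. By homogeneity $M_0$ does not depend on $t$. Moreover $\omega_0\cdot M_0\omega_0>0$, because $a(\omega_0)<0$.

In both cases let $Y=t^{-1/2}y$, as a function of $s=\log(t_*/t)\in[0,S]$. Then
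$$
|Y''-MY|\le o(1)|Y|,\qquad M=M_0+\tfrac14I,\qquad Y'=\tfrac12Y-2t^{1/2}(\xi-\tilde\xi).
$$
The jumps of $(Y,Y')$ are $O(\rho e^{s/10})$, and $|Y(0)|+|Y(S)|\lesssim\rho$. Let $\mathbf n$ be a unit eigenvector for the largest eigenvalue of $M$. If the two points of $\Sigma$ differ by $l\,\mathbf n$, then $Y'(0)=-2t_*^{1/2}l\,\mathbf n+O(\rho)$. Lemma \ref{LA} in Appendix 2 gives $|l|\lesssim\rho t_*^{-1/2}$, once $\eta$ or $\eta_0$ is small enough.
\end{proof}

\section{Potentials with no critical direction at level zero}

\subsection{Estimates on one shell}
We shall use two known facts. Let $W$ be real and smooth, with bounded derivatives of every order $\ge2$, and let $U(t)=e^{-it(-\Delta+W)}$. First, $U(t)$ satisfies the Strichartz estimates on $[0,1]$, by \cite{F} and \cite{KT}. Second, we have the theorem of Jao \cite[Theorems 1.3 and 1.5]{J}, which we state after a change of scale. Let $p_0=2(d+2)/d$ and $0<\kappa\le\frac12$. There is $\vartheta\in(0,1)$ such that
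\begin{equation}\label{jao}
\|U(t)v\|_{L^{p_0}([-\kappa,\kappa]\times\R^d)}\lesssim\|v\|_2^{1-\vartheta}\sup_{|t|\le\kappa,\ \phi}|\langle U(t)v,\phi\rangle|^\vartheta,
\end{equation}
where $\phi$ runs over the Gaussians
\begin{equation}\label{gauss}
\phi(x)=w^{-d/2}e^{i\xi_0\cdot x}e^{-|x-x_0|^2/2w^2},\qquad x_0,\xi_0\in\R^d,\quad0<w\le1.
\end{equation}
In both facts the constants depend on $W$ only through finitely many of the bounds on its derivatives of order $\ge2$.

\begin{lemma}\label{L4}
Let $0\le g\le1$ be supported in $R_j/2\le r\le4R_j$, with bounded Lipschitz constant in the variables $(x/R_j,\xi/\Lambda_j)$. Let $G=\B_j^*g\B_j$, and let $\Gamma$ be the $h_j^{-1/4}$-neighbourhood of $\supp g$ for $d_{T_j}$. Split $\R$ into intervals $I$ of length $T_j$. Then, for every admissible pair,
$$
\|Gu\|^2_{L^qL^p}\le\sum_I\|Gu\|^2_{L^q(I;L^p)}\lesssim\frac1{T_j}\Big\|\Big(1+\frac{|\xi|}{\Lambda_j}\Big)1_\Gamma\B_ju\Big\|^2_{L^2_{t,x,\xi}}+h_j^c\lesssim1.
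$$
\end{lemma}

\begin{proof}
We work in the units of the shell. Let $\tilde V$ be a cutoff of $V$ which equals $V$ for $R_j/32\le r\le32R_j$ and has bounded Hessian. Let $W$ be its mollification at unit scale. Then $\tilde V-W$ and its gradient are bounded, and so are the derivatives of $W$ of order $\ge2$. By \eqref{id5} and its adjoint,
\begin{equation}\label{duh}
\begin{gathered}
(i\partial_t+\Delta-W)Gu=Qu,\\
Q=\B^*(iXg)\B+\B^*g\cR-\cR^*g\B+(\tilde V-W)\B^*g\B,
\end{gathered}
\end{equation}
and $|Xg|\lesssim1+|\xi|/\Lambda_j$. Since the windows have compact support, Lemma \ref{L1} gives
$$
\|g\cR u(t)\|\lesssim\|1_\Gamma\B u(t)\|+h_j^c\|u(t)\|_{L^2(R_j/16\le r\le16R_j)}.
$$
The Strichartz estimates for $W$ give $\|Gu\|_{L^q(I;L^p)}\lesssim\|Gu\|_{L^2(I;L^2)}+\|Qu\|_{L^2(I;L^2)}$. We square, sum over $I$, and use \eqref{sm1} and \eqref{id3}.
\end{proof}

We now decompose each shell. Let $\chi_j=\chi(r/R_j)$, where $0\le\chi\le1$ is smooth, supported in $[\frac12,4]$ and equal to $1$ on $[\frac34,3]$. In the variables $\omega$ and $\zeta=r^{\alpha/2}\xi$, consider the set
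$$
\mathcal Z=\{(\omega,\zeta):\ |\zeta|^2+a(\omega)=0,\ \zeta_\perp=0,\ \nabla a(\omega)=0\}.
$$
It is compact. By condition i) it consists of the points $(\omega_0,\pm b_0\omega_0)$ with $\omega_0$ critical and $a(\omega_0)=-b_0^2<0$. We cover those with the sign $+$ by finitely many sets $\{|\omega-\omega_0|+|\zeta-b_0\omega_0|<\eta/5\}$, where $\eta=\eta(\omega_0)$ is given by Proposition \ref{P3}. This selects finitely many inner channels.

To each of them we assign cutoffs $g_j=\chi_j\,\gamma(\omega,\zeta)$. The smooth functions $\gamma\ge0$ are supported in the corresponding sets of radius $\eta/2$, and their sum is at most $1$ and equals $1$ on the sets of radius $\eta/4$. To the outer channel we assign cutoffs $g_j$ which are supported in $\{|\xi|\le3\lambda,\ \xi_r\ge\lambda/4\}$ and equal $\chi_j$ on $\{|\xi|\le2\lambda,\ \xi_r\ge\lambda/2\}$. Then
\begin{equation}\label{part}
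\chi_j=g_j^0+\sum\big(g_j(x,\xi)+g_j(x,-\xi)\big),
\end{equation}
where the sum is over the channels that contain the shell $j$, and $0\le g_j^0\le1$. With the channels chosen, we take $\eta_0$ small, and after that $h_0$ small.

\begin{lemma}\label{L5}
The operators $G_j^0=\B_j^*g_j^0\B_j$ satisfy $\sum_j\|G_j^0u\|^2_{L^qL^p}\lesssim1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L4} we may discard the shells which are neither inner nor outer. Let
$$
m_j=\Lambda_j^{-2}\dist(E,J)+\Lambda_j^{-1}|\xi_\perp|+1_{\mathcal K}(\omega),\qquad\mathcal K=\{|\nabla a|\ge c\},
$$
where the last term is present only for inner shells. If $c$, $\eta_0$ and $h_0$ are small, then $m_j\gtrsim1+|\xi|/\Lambda_j$ on the set $\Gamma$ that Lemma \ref{L4} associates with $g_j^0$. For inner shells this follows by compactness, since $\Gamma$ stays away from $\mathcal Z$. For outer shells it follows from $E=|\xi|^2+O(\eta_0\lambda^2)$.

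It remains to bound $\sum_jT_j^{-1}\|m_j1_\Gamma\B_ju\|^2$. The Fourier transform of $u$ in time solves $H\hat u=\mu\hat u$ with $\mu\in J$. So \eqref{id4}, \eqref{id3} and \eqref{sm1} show that the first term of $m_j$ contributes $O(h_j)$. By \eqref{id3}, the second contributes at most a constant times $T_j^{-1}\Lambda_j^{-2}\|\nabla_\perp u\|_{R_j}^2+h_j$, which is summable by \eqref{sm2}. For the third we use \eqref{sm3} with a slightly larger compact set.
\end{proof}

\subsection{Concentration in a channel}
Fix a channel. Let $\Pi=\chi_0(H/\lambda^2)$, where $0\le\chi_0\le1$ is a fixed smooth function supported in $[\frac12,2]$. Define
$$
S_jf=\B_j^*g_j\B_j\,e^{-itH}\Pi f.
$$
By Lemma \ref{L4}, the operators $S_j:L^2\to L^qL^p$ are uniformly bounded.

We say that $\psi$ is a \emph{packet} in the shell $j$ if $\|\psi\|_2\lesssim1$ and the following holds in the units of the shell. There are $x_0,\xi_0\in\R^d$ and a \emph{width} $0<w\le1$ such that, for all measurable $K$ and $1\le\rho\le h_j^{-1/4}$,
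\begin{equation}\label{pack}
\|1_K\B_j\psi\|\lesssim\nu\{\xi:\ \dist((x_0,\xi),K\cap\Omega_j)\le\rho\}^{1/2}+\rho^{-c},
\end{equation}
where $d\nu=w^d\langle w(\xi-\xi_0)\rangle^{-d-1}d\xi$. The constants are those produced by the next proof. In particular, $\B_j\psi$ is $O(\rho^{-c})$ in $L^2$ outside $\Omega_j\cap\{|x-x_0|\le2\rho\}$.

\begin{proposition}\label{P4}
For each admissible pair with $q<\infty$ there is $\vartheta>0$ such that
$$
\|S_jf\|_{L^qL^p}\lesssim\|f\|_2^{1-\vartheta}\sup|\langle e^{-itH}\Pi f,\psi\rangle|^\vartheta,
$$
where the supremum is over $t\in\R$ and the packets $\psi$ in the shell $j$.
\end{proposition}

\begin{proof}
By H\"older's inequality and the boundedness of $S_j$ for the other pairs, it is enough to treat $q=p=p_0$. Let $\|f\|_2=1$, $u=e^{-itH}\Pi f$ and $G=\B_j^*g_j\B_j$. We use the units of the shell. Choose $\kappa>0$ so small that the orbits from $\supp g_j$ remain, for $|t|\le\kappa$, at distance $\gtrsim h_j^{-1/2}$ from the complement of $\Omega_j$.

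Since $p_0>2$ and the sum over $I$ in Lemma \ref{L4} is bounded, it suffices to estimate $Gu$ on one interval of length $\kappa$. There we write Duhamel's formula for \eqref{duh}, and apply Minkowski's inequality and \eqref{jao}. We are left with the quantities
$$
\langle U(\sigma)Q'u(s),\phi\rangle=\langle u(s+\sigma),\psi\rangle,\qquad\psi=e^{-i\sigma H}Q'^*U(-\sigma)\phi,
$$
where $|\sigma|\le\kappa$, $Q'\in\{G,Q\}$, and $\phi$ is as in \eqref{gauss}. We must check that $\psi$ is a packet. Observe that $Q'^*$ is a sum of at most four operators $\B_2^*g'\B_1$, with $\B_1,\B_2$ general transforms and $g'$ bounded and supported in $\supp g_j$.

Given $K$ and a large $\rho$, let $\Sigma$ be the set of $\xi$ that appears in \eqref{pack}, and let $\rho'=\rho/C$ with $C$ large. The $\xi$-marginal of $|\B\phi|^2$ is the convolution of $|\hat\phi|^2$ with a fixed Schwartz function, so it is $\lesssim\nu$. Hence, up to an error $O(\nu(\Sigma)^{1/2}+\rho^{-c})$ in $L^2$, we have $\phi=\B^*F$ with $F$ supported in $\{|x-x_0|\le\rho',\ \xi\notin\Sigma\}$.

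Now apply, with parameter $\rho'$, Lemma \ref{L2} to $U(-\sigma)$, Lemma \ref{L1} to $Q'^*$, and Lemma \ref{L2} to $e^{-i\sigma H}$. The flows of $W$ and $\tilde V$ stay within a bounded distance of each other. So, up to a further error $O(\rho^{-c})$, we get $\psi=\B^*F'$, where $\|F'\|\lesssim1$ and $\supp F'$ lies within $O(\rho')$ of both $\supp F$ and $\Phi_\sigma(\supp g_j)$. This set is at distance at least $\rho/2$ from $K\cap\Omega_j$ and from the complement of $\Omega_j$, and hence from $K$. Lemma \ref{L1} gives \eqref{pack}.
\end{proof}

\begin{lemma}\label{L6}
Let $\psi$ be a packet in the shell $j$, and let $1\le\rho\le h_j^{-1/20}$.
\begin{itemize}
\item[i)] If $I$ is an interval with $|I|\le\rho^{-2}\lambda^2\delta_j$, then $\|1_I(H)\psi\|\lesssim\rho^{-c}$.
\item[ii)] If the width of $\psi$ is at least $\rho^{-3}$, there is an interval $I$ with $|I|\lesssim\rho^4\lambda^2\delta_j$ and $\|\psi-1_I(H)\psi\|\lesssim\rho^{-c}$.
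\end{itemize}
\end{lemma}

\begin{proof}
We use the units of the shell, in which $\lambda^2\delta_j=h_j^{-1/2}$. The points of $\Omega_j$ move with speed $\sim h_j^{-1/2}$. So, for $C\rho h_j^{1/2}\le|s|\le\rho^2h_j^{1/2}$, the flow moves $\Omega_j\cap\{|x-x_0|\le2\rho\}$ to a distance much larger than $\rho$ from itself. By Lemmas \ref{L2} and \ref{L1}, $|\langle e^{-isH}\psi,\psi\rangle|\lesssim\rho^{-c}$ for these $s$.

We may assume $|I|=\rho^{-2}h_j^{-1/2}$. Majorizing $1_I$ by a function whose Fourier transform is supported in $|s|\le1/|I|$, we obtain
$$
\|1_I(H)\psi\|^2\lesssim|I|\int_{|s|\le1/|I|}|\langle e^{-isH}\psi,\psi\rangle|\,ds\lesssim\rho^{-1}+\rho^{-c}.
$$
This proves i).

If $w\ge\rho^{-3}$, then $\nu\{|\xi-\xi_0|\ge\rho^4\}\lesssim1/\rho$. By \eqref{pack}, $\B_j\psi$ is $O(\rho^{-c})$ outside the intersection of $\Omega_j$ with a ball of radius $O(\rho^4)$. On this set $E$ varies by $O(\rho^4h_j^{-1/2})$. So ii) follows from Lemma \ref{L3} with $L=\rho^4h_j^{-1/2}$.
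\end{proof}

\subsection{Interaction of two shells}

\begin{proposition}\label{P5}
Let $k<j$ be shells of the same channel, with $\delta_k\le1$, and let $\psi_k,\psi_j$ be packets in them. Then
$$
\sup_{t\in\R}|\langle e^{-itH}\Pi\psi_k,\Pi\psi_j\rangle|\lesssim2^{-c(j-k)}+\delta_k^c.
$$
\end{proposition}

\begin{proof}
Let $\rho=\min(2^{j-k},1/\delta_k)^{1/20}$. We may assume that $\rho$ is large, and we must prove the bound $O(\rho^{-c})$. Notice that $\rho\le h_k^{-1/40}$ and $\delta_j\le\rho^{-10}\delta_k$.

Suppose first that the width $w$ of $\psi_j$ is at least $\rho^{-3}$. By Lemma \ref{L6} ii), we may insert a projection $1_I(H)$ with $|I|\lesssim\rho^{-6}\lambda^2\delta_k$. By Lemma \ref{L6} i), $\|1_I(H)\psi_k\|\lesssim\rho^{-c}$, and this case is proved.

Suppose now that $w<\rho^{-3}$. For $i=j,k$ let $x_i$ be the spatial centre of $\psi_i$, and put
$$
K_i=\Omega_i\cap\{|x-x_i|\le2\rho T_i^{1/2}\}\cap\{\lambda^2/4\le E\le4\lambda^2\},\qquad F_i=1_{K_i}\B_i\psi_i.
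$$
By \eqref{pack} and Lemma \ref{L3}, $\Pi\psi_i=\Pi\B_i^*F_i+O(\rho^{-c})$. The operator $\Pi^2$ is an average of the operators $e^{-isH}$ against a function of bounded $L^1$ norm. So it is enough to prove that
\begin{equation}\label{goal}
|\langle e^{-itH}\B_k^*F_k,\B_j^*F_j\rangle|\lesssim\rho^{-c},\qquad t\in\R.
\end{equation}

Let $t\ge0$. Take $t_0$ as in Proposition \ref{P3} and $t_*=t_0+t$. On each interval $[t_m,t_{m+1}]$ we apply Lemma \ref{L2} at scale $t_m$, with parameter $\rho_m$. This is allowed because, by Proposition \ref{P3} i), all the orbits involved lie in a region $T(r)\gtrsim t_m$. There $V$ agrees with a potential whose Hessian is $O(t_m^{-2})$. The norms do not increase, and the errors add up to $O(\sum\rho_m^{-c})=O(\rho^{-c})$. We obtain
$$
e^{-itH}\B_k^*F_k=\B_*^*F_*+O(\rho^{-c}),\qquad\|F_*\|\lesssim1.
$$
Here $\B_*$ is the transform at scale $t_*$, and $F_*$ is supported in the set $K_*$ of endpoints of the pseudo-orbits that start in $K_k$.

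The function $\B_*^*F_*$ is supported where $T(r)\sim t_*$. So it is orthogonal to $\B_j^*F_j$ unless $t_*\sim T_j$. In that case Lemma \ref{L1} and \eqref{pack} give, in the units of the shell $j$,
$$
|\langle\B_*^*F_*,\B_j^*F_j\rangle|\lesssim\|1_{K_*^\rho\cap\Omega_j}\B_j\psi_j\|+\rho^{-c}\lesssim\nu(\Sigma)^{1/2}+\rho^{-c},
$$
where $\Sigma$ is the set in Proposition \ref{P3} ii). Its sections by the lines parallel to $\mathbf n$ have diameter $O(\rho)$. By Fubini's theorem, $\nu(\Sigma)\lesssim\rho w\le\rho^{-2}$. This proves \eqref{goal} for $t\ge0$.

If $t<0$, we propagate $\B_j^*F_j$ forward for a time $|t|$ in the same way. Up to an error $O(\rho^{-c})$, the result is supported where $T(r)\gtrsim T_j$. This region does not meet the support of $\B_k^*F_k$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Fix an admissible pair with $q<\infty$, and let $\sigma=\min(q,p)>2$.

\underline{Summation in a channel}.
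We claim that
\begin{equation}\label{sum}
\sum_j\|S_jf\|^\sigma_{L^qL^p}\lesssim\|f\|_2^\sigma.
\end{equation}
If $\delta_j\ge1$, we cover $J$ by two intervals of length $\lambda^2$ and apply Lemma \ref{L6} i) with $\rho=\min(\delta_j^{1/2},h_j^{-1/20})$. It gives $\|\Pi\psi\|\lesssim\delta_j^{-c}+h_j^c$ for every packet $\psi$. By Proposition \ref{P4}, $\|S_j\|\lesssim\delta_j^{-c}+h_j^c$, and these norms are summable.

Consider the shells with $\delta_j<1$, and let $F$ have norm $1$ in $L^{q'}L^{p'}$. We apply Proposition \ref{P4} to $S_j$ with the datum $S_k^*F$. Since
$$
|\langle e^{-itH}\Pi S_k^*F,\psi_j\rangle|\le\|S_k(\Pi e^{itH}\psi_j)\|_{L^qL^p},
$$
we may apply it a second time, now to $S_k$. By Proposition \ref{P5},
\begin{equation}\label{gram}
\|S_jS_k^*\|_{L^{q'}L^{p'}\to L^qL^p}\lesssim2^{-c(j-k)}+\delta_k^c,\qquad k<j.
\end{equation}

Let $\|f\|_2=1$ and $0<\gamma<\frac12$, and let $L$ be an integer comparable to a large multiple of $\log(1/\gamma)$. Discard the first $L$ of these shells, and split the others into residue classes modulo $L$. By \eqref{gram}, any two shells in the same class satisfy $\|S_jS_k^*\|\le\gamma^2/2$.

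Suppose that $N$ shells of one class have $\|S_jf\|_{L^qL^p}\ge\gamma$. For each of them choose $F_j$ of norm $1$ with $\langle f,S_j^*F_j\rangle\ge\gamma$. Then
$$
\gamma^2N^2\le\Big\|\sum_jS_j^*F_j\Big\|_2^2\le CN+\frac{\gamma^2}2N^2,
$$
so $N\lesssim\gamma^{-2}$. Altogether, $O(\gamma^{-2}\log(1/\gamma))$ shells have $\|S_jf\|_{L^qL^p}\ge\gamma$. Since $\sigma>2$, this proves \eqref{sum}.

\underline{A fixed dyadic energy}.
Let $u=e^{-itH}\Pi f$ with $\|f\|_2\le1$. The operator $\B_j^*\chi_j\B_j$ is multiplication by a mollification of $\chi_j$, which equals $1$ for $R_j\le r\le2R_j$. Hence
$$
\|u\|_{L^qL^p(r\ge R_0)}^\sigma\le\sum_j\|\B_j^*\chi_j\B_ju\|^\sigma_{L^qL^p}.
$$
We insert \eqref{part}. The terms $g_j^0$ are bounded by Lemma \ref{L5}, and the terms $g_j(x,\xi)$ by \eqref{sum}. The terms $g_j(x,-\xi)$ reduce to the latter by the symmetry $u(t)\mapsto\bar u(-t)$.

For the ball $r\le R_0$, let $\chi$ be a cutoff to $B(0,2R_0)$ which equals $1$ on that ball. We have $R_0\lesssim1$ and $\lambda R_0\lesssim1$. We also have $\int|V||v|^2\le\frac12\|\nabla v\|^2+C\|v\|^2$ and
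$$
\|\nabla(\chi u)\|^2+\int V|\chi u|^2=\Re\langle Hu,\chi^2u\rangle+\|u\nabla\chi\|^2.
$$
By \eqref{kato},
$$
\|\nabla(\chi u)\|_{L^2_{t,x}}\lesssim R_0^{-1}\|u\|_{L^2(\R\times B(0,2R_0))}\lesssim1.
$$
Sobolev's inequality and interpolation with $L^\infty L^2$ give $\|\chi u\|_{L^qL^p}\lesssim1$. We have proved that, uniformly in $\lambda$,
\begin{equation}\label{dy}
\|e^{-itH}\chi_0(H/\lambda^2)f\|_{L^qL^p}\lesssim\|1_J(H)f\|_2.
\end{equation}

\underline{Summation in the energy}.
Choose $\chi_0$ so that the functions $\chi_0(\cdot/\lambda^2)$, $\lambda^2\in2^{\mathbb Z}$, add up to $1$ on $(0,\infty)$. Then $e^{-itH}Pf=\sum u_\lambda$, where $u_\lambda=e^{-itH}\chi_0(H/\lambda^2)f$ has time frequency comparable to $\lambda^2$. The Littlewood--Paley inequality in the time variable holds in mixed norms \cite{BCP}. Since $p,q\ge2$,
$$
\|e^{-itH}Pf\|_{L^qL^p}\lesssim\Big\|\Big(\sum|u_\lambda|^2\Big)^{1/2}\Big\|_{L^qL^p}\le\Big(\sum\|u_\lambda\|^2_{L^qL^p}\Big)^{1/2}\lesssim\|f\|_2,
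$$
by \eqref{dy}. This is \eqref{str}, the case $q=\infty$ being trivial. Estimate \eqref{ret} follows by duality and the Christ--Kiselev lemma \cite{CK}, because $\tilde q'<2<q$. \hfill$\square$

\section{Potentials with a valley}

We prove Theorem \ref{T2}. Write $x=(y,z)\in\R^{d-1}\times\R$. In both cases a rescaling of $H$ converges to an operator that confines in $y$.

For i), let $s=1+\beta$. Choose $a>0$, smooth away from the pole $e_d$, such that
$$
V(y,z)=z^{-\alpha}+z^{-\alpha-s}|y|^s\qquad\text{for }|y|<z.
$$
Then $a\in C^{1,\beta}$ and $P=I$. For large $R$ define $w$ by $w^{2+s}=R^{\alpha+s}$, so that $w/R\to0$. Let $z(t)$ solve $\ddot z=2\alpha z^{-\alpha-1}$ with $z(0)=R$ and $\dot z(0)=0$. For a suitable real function $\Theta(t)$, the substitution
$$
u(t,x)=e^{i\Theta(t)+i\dot z(t)x_d/2}\,w^{-d/2}\,v\Big(\frac t{w^2},\frac{x-z(t)e_d}w\Big)
$$
preserves all the norms in \eqref{str}. It turns \eqref{ivp} into $i\partial_\tau v=(-\Delta+V_R)v$, where, with $z=z(w^2\tau)$ and $X=(Y,Z)$,
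$$
V_R(\tau,X)=w^2\big(V(ze_d+wX)-z^{-\alpha}+\alpha z^{-\alpha-1}wZ\big).
$$
We have $w^4R^{-\alpha-2}=(w/R)^{2-s}\to0$. Hence $z(w^2\tau)/R\to1$, and $V_R\to V_\infty=|Y|^s$ locally uniformly in $(\tau,X)$.

For ii), we may assume that $V(y,1)=V_\infty(y)+o(|y|^2)$, with $V_\infty$ a positive definite quadratic form. We take $w^4=R^{2+\alpha}$, $z(t)\equiv R$ and $\Theta=0$. Then $V_R(X)=w^2V(Re_d+wX)$ converges locally uniformly to $V_\infty(Y)$.

In both cases let $\phi(Y)$ be the ground state of $-\Delta_Y+V_\infty$, with eigenvalue $\mu>0$, and let $g(Z)$ be a Gaussian. The function
$$
v_\infty(\tau)=e^{-i\mu\tau}\phi(Y)\,(e^{i\tau\partial_Z^2}g)(Z)
$$
solves the limit equation. Let $v_R$ be the solution for $V_R$ with the same initial datum. We compare it by Duhamel's formula with $\chi(X/L)v_\infty$, where $\chi$ is a cutoff. Letting $R\to\infty$ and then $L\to\infty$, we find that $v_R(\tau)\to v_\infty(\tau)$ in $L^2$, locally uniformly in $\tau$.

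In case ii) this convergence implies that the spectral measure of the datum for $-\Delta+V_R$ converges weakly to a measure supported in $[\mu,\infty)$. So the component of the datum in the negative spectrum tends to zero, and the projection $P$ does not change the limit.

If \eqref{str} were true, Fatou's lemma would now give $v_\infty\in L^qL^p$. But $\|v_\infty(\tau)\|_p^q\sim\langle\tau\rangle^{-2/d}$, which is not integrable. \hfill$\square$

\section{Appendix 1}

Let $u$ be as in section 2. Let $\varphi$ be a real function and $Y$ a real vector field, both smooth and compactly supported in $\R^d\setminus\{0\}$. Integration by parts gives
\begin{equation}\label{id1}
\iint\varphi\big(|\nabla u|^2+V|u|^2\big)=\Re\iint\varphi\,\bar uHu+\frac12\iint\Delta\varphi\,|u|^2,
\end{equation}
\begin{equation}\label{id2}
\iint\Big(2\Re\sum_{j,k}\partial_jY_k\,\partial_j\bar u\,\partial_ku-Y\cdot\nabla V|u|^2\Big)=\frac12\iint\Delta(\operatorname{div}Y)|u|^2,
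\end{equation}
where the integrals are over $\R\times\R^d$. The second identity is the time integral of the derivative of $\Im\int\bar u\,Y\cdot\nabla u\,dx$. There are no boundary terms, since this quantity and its derivative are integrable in time by \eqref{kato} and elliptic regularity.

Let $\B_\varphi$ be the transform at unit scale with window $\varphi(y)$, and write $\B=\B_\varphi$. Differentiating under the integral sign,
\begin{equation}\label{id3}
i\xi_k\B v=\B\partial_kv+\B_{\partial_k\varphi}v,\qquad\partial_{x_k}\B v=\B\partial_kv,\qquad i\partial_{\xi_k}\B v=\B_{y_k\varphi}v.
\end{equation}
It follows that
\begin{equation}\label{id4}
\B Hv-E\,\B v=2i\xi\cdot\B_{\nabla\varphi}v-\B_{\Delta\varphi}v+\B_{(V(x+y)-V(x))\varphi}\,v,
\end{equation}
and that
\begin{equation}\label{id5}
\B H=\cL\B+\cR,\qquad\cL=V-|\xi|^2-iX,\qquad X=2\xi\cdot\nabla_x-\nabla V\cdot\nabla_\xi.
\end{equation}
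Here $\cR$ is the transform with windows
$$
\big(V(x+y)-V(x)-y\cdot\nabla V(x)\big)\varphi(y)-\Delta\varphi(y).
$$
If $\nabla^2V$ is bounded, these windows are uniformly Lipschitz. Moreover $\cL$ then generates a unitary group, because the flow of $X$ preserves volume. The identities \eqref{id3}--\eqref{id5} are local in $x$.

\section{Appendix 2}

\begin{lemma}\label{LA}
Let $M$ be a symmetric matrix whose largest eigenvalue is $\mu^2$, with $\mu\ge\frac12$, and let $\mathbf n$ be a corresponding unit eigenvector. There are $\eta_1,C>0$, depending only on $M$, with the following property. Let $S\ge1$, and let $Y$ be piecewise $C^{1,1}$ on $[0,S]$ with $|Y''-MY|\le\eta_1|Y|$. Suppose that $(Y,Y')$ has at most three jumps in each unit interval, that a jump at $s$ has size at most $\rho e^{s/10}$, and that
$$
|Y(0)|+|Y(S)|+|Y'(0)-l\,\mathbf n|\le\rho.
$$
Then $|l|\le C\rho$.
\end{lemma}

\begin{proof}
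Let $\mathsf P$ be the projection on the eigenspace of $\mu^2$. Choose $\nu\in(\frac1{10},\mu)$ such that $\nu^2$ is larger than all the other eigenvalues. Put
$$
N=\sup_se^{-\nu s}|Y(s)|,\qquad B=\rho+\eta_1N.
$$
The function $(I-\mathsf P)Y$ has Cauchy data $O(\rho)$ at $s=0$. By Duhamel's formula it is $O(Be^{\nu s})$.

The functions $Y_\pm=\mathsf P(Y'\pm\mu Y)$ satisfy $|Y_\pm'\mp\mu Y_\pm|\le\eta_1|Y|$. Integrating $Y_-$ forward and $Y_+$ backward,
$$
|Y_-(s)|\le e^{-\mu s}|Y_-(0)|+CBe^{\nu s},\qquad|Y_+(s)|\le e^{-\mu(S-s)}|Y_+(S)|+CBe^{\nu s}.
$$
At both ends $Y_+-Y_-=O(\rho)$. Hence $|Y_+(0)|\le e^{-2\mu S}|Y_+(0)|+CB$. It follows that $|Y_\pm(0)|\lesssim B$, and then that $|Y_\pm(s)|\lesssim Be^{\nu s}$ for all $s$.

We have shown that $N\lesssim\rho+\eta_1N$. If $\eta_1$ is small, then $B\lesssim\rho$, and so $|l|\lesssim|Y_+(0)|+\rho\lesssim\rho$.
\end{proof}

\end{document}
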